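\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sing}{\mathscr S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
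\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the local monodromy of $A$--hypergeometric functions with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the conjugacy class of the local monodromy of $A$--hypergeometric functions around every irreducible component of the singular locus. The system may be irregular and the parameter may be resonant or rank--jumping. We deduce a product formula for the characteristic polynomial, which extends the formula of Fern\'andez-Fern\'andez for coordinate hyperplanes and nonresonant parameters. For regular nonresonant systems we count the Jordan blocks combinatorially. We also prove her conjecture on monodromy invariant subspaces for all nonresonant parameters.
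\end{abstract}

\section{Introduction}

Let $A=(a_1\cdots a_n)\in\Z^{d\times n}$ have distinct nonzero columns that generate $\Z^d$, let $L=\ker_\Z A$ and let $\beta\in\C^d$. The $A$--hypergeometric system of Gel'fand, Graev, Kapranov and Zelevinsky (see \cite{GKZ1}) is the quotient $M_A(\beta)$ of the Weyl algebra $D=\C[x]\langle\partial\rangle$ by the left ideal $H_A(\beta)$ generated by
$$\partial^{u_+}-\partial^{u_-}\quad(u\in L),\qquad \sum_{j=1}^n a_{ij}x_j\partial_j-\beta_i\quad(i=1,\dots,d).$$
We do not assume that the cone $\pos(A)=\sum_j\R_{\ge0}a_j$ is pointed. The matrix $A$ is \emph{homogeneous} if its columns lie in a hyperplane off the origin. The parameter $\beta$ is \emph{nonresonant} if $\beta\notin\Z^d+\C G$ for every proper face $G$ of $\pos(A)$. For such $\beta$ the rank of $M_A(\beta)$ is the normalized volume $\vol(A)$ of $\Delta_A=\conv(A\cup\{0\})$ \cite{Ado}. The parameters for which it is larger are called \emph{rank--jumping} \cite{MMW,Ber}.

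The solutions form a local system outside a hypersurface $\Sing$. The components of $\Sing$ are discriminants $\nabla_F$ of faces $F$ of $\Delta_A$ that avoid the origin, and a vertex $F=\{a_n\}$ gives the hyperplane $x_n=0$. Fern\'andez-Fern\'andez \cite[Theorem 4.2]{Fer} computed the characteristic polynomial of the monodromy around this hyperplane for nonresonant $\beta$, after Takeuchi \cite{Tak} and Ando, Esterov and Takeuchi \cite{AET} had done so at $x_n=\infty$. For homogeneous $A$ and generic $\beta$, monodromy and connection matrices were found by Beukers \cite{Beu}, under an additional hypothesis, and by Matsubara-Heo \cite{Mat}.

We extend the theorem of \cite{Fer} in three directions at once: to all parameters, to all components of $\Sing$, and from the characteristic polynomial to the conjugacy class.

In Section \ref{S2} we choose a regular subdivision of $A$ adapted to a face $F$. In Section \ref{S3} we identify the solution space, for any $\beta$, with the dual of a quotient of a monomial ideal. This builds on work of Borisov and Horja \cite{BH} and of Okuyama and Saito \cite{OS}. Section \ref{S4} contains the main result, Theorem \ref{main}. It reads the Jordan form of the monodromy around $\nabla_F$ from multiplication by one explicit function on an explicit module of finite length. The proof factors the variation around $\nabla_F$ through an object attached to the star of $F$. A factorization of this shape is suggested by mirror symmetry \cite{APW,HK}.

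In Section \ref{S5} we show that the characteristic polynomial is always a product of polynomials like the one in \cite{Fer}, attached to the faces of $\pos(A)$ (Theorem \ref{charpoly}). In particular, the formula of \cite{Fer} holds exactly when $\beta$ is not rank--jumping. For homogeneous $A$ and nonresonant $\beta$ we express the number of Jordan blocks of each size by polyhedral data (Theorem \ref{blocks}). Without either hypothesis these data no longer suffice (Example \ref{sharp}). In Section \ref{S6} we prove \cite[Conjecture 5.1]{Fer}, which Matsubara-Heo \cite{Mat} had proved with $\beta$ treated as a generic variable.

\section{On regular subdivisions adapted to a face}\label{S2}

We identify a subset $\tau\subseteq\{1,\dots,n\}$ with the corresponding set of columns, and a face of a polytope or cone with the set of columns on it. We write $\overline\tau$ for the complement of $\tau$, $\one_\tau$ for its indicator vector, $\one=(1,\dots,1)$, and $|u|=\sum_ju_j$.

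For $\omega\in\R^n_{>0}$, a set $\tau$ is a \emph{cell} of the regular subdivision defined by $\omega$ if some linear form takes the value $\omega_j$ at $a_j$ for $j\in\tau$ and a smaller value for $j\notin\tau$. The cones $\pos(\tau)$ form a fan with support $\pos(A)$. For $\omega=\one$ we get the complex $\Gamma_A$ of faces of $\Delta_A$ that avoid the origin. For $w\in\R^n$, let $T(w)$ be the subdivision defined by $\one+\varepsilon w$ with $\varepsilon>0$ small. It is obtained by subdividing each facet of $\Gamma_A$ by $w$, and every regular subdivision refining $\Gamma_A$ has this form.

For a homogeneous set of columns $F$, let $\nabla_F$ be the closure of the set of $x$ such that $\sum_{j\in F}x_j\theta^{a_j}a_j=0$ for some $\theta\in(\C^*)^d$. If $\nabla_F$ is a hypersurface, we call $F$ \emph{nondefective} and denote its irreducible equation by $\delta_F\in\C[x_F]$. By biduality, different sets $F$ give different hypersurfaces. Let $q_F$ be the projection $\R^d\to\R^d/\R F$.

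We use two properties of the principal determinant $E_\tau$ of a homogeneous set $\tau$, taken in the lattice $\Z\tau$ \cite[Chapter 10, Theorems 1.2 and 1.12$'$]{GKZ2}.
\begin{itemize}
\item[(E1)] Up to a constant, $E_\tau=\prod_F\delta_F^{\mult(F,\tau)}$, over the nondefective faces $F$ of $\tau$. Here $\mult(F,\tau)$ is $[\Z\tau\cap\R F:\Z F]$ times the normalized volume of $\conv q_F(\tau)\setminus\conv q_F(\tau\setminus F)$ in the lattice $q_F(\Z\tau)$. In dimension zero a point has volume $1$.
\item[(E2)] The sum $\ini_wE_\tau$ of the terms of least $w$--weight is a constant times $\prod_{\tau'}E_{\tau'}^{[\Z\tau:\Z\tau']}$, over the maximal cells $\tau'$ of the subdivision of $\tau$ by $w$.
\end{itemize}
Put $P=\prod_\eta E_\eta$, over the facets $\eta$ of $\Gamma_A$, and $\Sing=\{P=0\}$. The components of $\Sing$ are the $\nabla_F$ with $F\in\Gamma_A$ nondefective. A \emph{meridian} of $\nabla_F$ is the positively oriented boundary of a small disc transversal to $\nabla_F$ at a smooth point of $\Sing$, joined to the base point by a path. All meridians of $\nabla_F$ are conjugate.

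\begin{notation}\label{not}
Fix a nonempty $F\in\Gamma_A$. Let $k$ be its dimension as a polytope and set $T_F=T(\one_F)$. Let $\tau\supseteq F$ be a cell of $T_F$ and let $\Omega\supseteq\Z\tau$ be a lattice in $\R\tau$. By the definition of $T_F$, there is a primitive linear form $\rho$ on $\Omega$ that vanishes on $\tau\setminus F$ and has a constant value $h>0$ on $F$. Let $\nu=\nu(\tau,\Omega)$ be $[\Omega\cap\R F:\Z F]$ times the normalized volume of $\conv q_F(\tau)$ in $q_F(\Omega)$. For $\alpha\in\C\tau$ put
$$p(\tau,\Omega,\alpha)=\big(t^{h}-(-1)^{kh}e^{2\pi i\rho(\alpha)}\big)^{\nu/h}.$$
\end{notation}

For $F=\{n\}$, the subdivision $T_F$ is the one called $T_0$ in \cite{Fer}, and $\nu$ is the normalized volume of $\tau$.

Choose $w\in\R^n$ with $w_j=0$ for $j\in F$, and with the other entries close to $-1$ and linearly independent over $\Q$. Then $S=T(w)$ refines $T_F$, and $F$ is a cell of $S$.

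\begin{lemma}\label{geom}
\begin{enumerate}
\item[i)] Every cell of $S$ has the form $F'\cup\kappa$, where $F'$ is a possibly empty face of $F$ and $\kappa\subseteq\overline F$ is linearly independent modulo $\R F'$.
\item[ii)] We have $\nu(\tau,\Omega)=\sum_\kappa[\Omega:\Z(F\cup\kappa)]$, over the cells $F\cup\kappa\subseteq\tau$ of $S$ that span $\R\tau$. For a facet $\eta\supseteq F$ of $\Gamma_A$ we have $\mult(F,\eta)=\sum_\kappa[\Z\eta:\Z(F\cup\kappa)]$, over the maximal cells $F\cup\kappa\subseteq\eta$ of $S$.
\item[iii)] If $\mathcal K\subseteq\C^F\setminus\{E_F=0\}$ is compact, then $\mathcal K\times\{|x_j|=s^{w_j},\ j\notin F\}$ misses $\Sing$ for all small $s>0$.
\item[iv)] If $F$ is nondefective and $\gamma$ is a meridian of $\nabla_F$ in $\C^F\setminus\{E_F=0\}$, then $\gamma\times\{x_j=s^{w_j},\ j\notin F\}$ is a meridian of $\nabla_F$ in $\C^n\setminus\Sing$ for all small $s>0$.
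\end{enumerate}
\end{lemma}

\begin{proof}
i) Since $w$ vanishes on $F$, a cell meets $F$ in a face of $F$. A relation $u\in L$ supported on a cell satisfies $w\cdot u=0$, so it is supported on $F$.

ii) Let $c_0$ be the linear form equal to $1$ on $\eta$. A cell $\tau$ of $T_F$ with $F\subseteq\tau\subseteq\eta$ is given by a form $c_1$ that is $1$ on $F$, zero on $\tau\setminus F$ and negative on $\eta\setminus\tau$. Considering $c_0-c_1$, we see that the polytopes $\conv q_F(\tau)$ are the pyramids with apex $0$ over the faces of $\conv q_F(\eta\setminus F)$ visible from $0$. So they subdivide the closure of the region in (E1). Each of them is triangulated by the simplices $\conv q_F(F\cup\kappa)$. Both formulas follow, because
$$[\Omega:\Z(F\cup\kappa)]=[\Omega\cap\R F:\Z F]\cdot[q_F(\Omega):q_F(\Z\kappa)].$$

iii) By i), the nondefective faces of a cell $F'\cup\kappa$ are faces of $F'$ or elements of $\kappa$. By (E1) and (E2), $\ini_wP$ is therefore a monomial in $x_{\overline F}$ times a product of discriminants of faces of $F$. A suitable power of $s$ times $P(s^wx)$ tends to $\ini_wP(x)$ as $s\to0$, uniformly on compact sets.

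iv) By ii) and (E2), $\delta_F$ has the same multiplicity $m$ in $P$ and in $\ini_wP$. Write $P=\delta_F^mQ$. Then $\ini_wQ$ involves only discriminants of proper faces of $F$ and a monomial in $x_{\overline F}$. Hence, for small $s$, $Q$ has no zero on the disc that defines the meridian. The rest of the loop is covered by iii).
\end{proof}

\section{$\Gamma$--series solutions for arbitrary parameters}\label{S3}

In this section $T=T(\omega)$ is any regular triangulation refining $\Gamma_A$. By (E2), $\ini_\omega P$ is a monomial. For a maximal simplex $\sigma$ and $j\notin\sigma$, let $u^{\sigma,j}\in\Q L$ be the relation supported on $\sigma\cup\{j\}$ whose $j$th entry is $1$. Let $U_T\subseteq(\C^*)^n$ be the set where $|\ini_\omega P|$ exceeds the sum of the absolute values of the other terms of $P$, and where $|x^{u^{\sigma,j}}|<\varepsilon_0$ whenever $|u^{\sigma,j}|=0$. This is a logarithmically convex Reinhardt domain that misses $\Sing$ and contains $s^\omega$ for small $s>0$. We fix a base point in $U_T$ and a branch of $\log x$.

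If $\varepsilon_0$ is small, Stirling's formula shows that
$$\varphi_v(x)=\sum_{p\in v+L}\frac{x^p}{\Gamma(p+\one)}$$
converges locally uniformly for $v\in\C^\sigma\times\Z^{\overline\sigma}$ and for $x$ satisfying the inequalities attached to $\sigma$ (see \cite{GKZ1,OT} and \cite[Proposition 2.8]{BH}).

We regard all these series as one function on the reduced analytic space
$$Y=\{z\in(\C^*)^n:\ J(z)\in T\},\qquad J(z)=\{j:z_j\neq1\},$$
by setting $z=e^{2\pi iv}$. Let $Z_1,\dots,Z_n$ be the coordinate functions on $Y$, and let $\pi:Y\to\C^d/\Z^d$ be the finite map $e^{2\pi iv}\mapsto Av$. Let $(\cO_\beta,\fm)$ be the local ring of $\C^d/\Z^d$ at $\beta$. The stalk of $\pi_*\cO_Y$ at $\beta$ is $R=\bigoplus_zR_z$, the sum of the local rings of $Y$ at the points over $\beta$.

For such a point choose $v$ with $z=e^{2\pi iv}$ and $Av=\beta$. It is unique modulo $L$. With $J=J(z)$, and local coordinates $y$ given by $Z=e^{2\pi i(v+y)}$, we have
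$$R_z=\C\{y\}/\langle y^I:\ I\cup J\notin T\rangle,\qquad \fm R_z=\langle Ay\rangle,\qquad\text{where }y^I=\textstyle\prod_{i\in I}y_i.$$
The links in $T$ are balls or spheres, so $R_z$ is Cohen--Macaulay by Reisner's criterion. Hence $R$ is a free $\cO_\beta$--module, of rank $\sum_\sigma|\det A_\sigma|=\vol(A)$. The germs $\varphi_{v+y}(x)$ define an element $\varphi(x;\beta)\in R$. The ring $R$ depends only on $\beta$ modulo $\Z^d$, and
\begin{equation}\label{contig}
\partial_j\varphi(x;\beta)=\varphi(x;\beta-a_j).
\end{equation}

For $p\in\C^n$ put $\ns(p)=\{j:p_j\in\Z_{<0}\}$. Then $1/\Gamma(p+y+\one)=y^{\ns(p)}\epsilon_p(y)$, where $\epsilon_p$ is a unit of $\C\{y\}$. For any $v$ with $Av=\beta$, and $z=e^{2\pi iv}$, $J=J(z)$, put
$$\fa_z=\langle y^{\ns(p)}:\ p\in v+L\rangle\subseteq\C\{y\},\qquad b_z=\sum_{j\notin J}v_ja_j\in\Z^d.$$
The class of $b_z$ modulo $\Z J$ depends only on $z$ and $\beta$. Let $K_z$ be the image of $\fa_z$ in $R_z$, and define
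$$K=\bigoplus_zK_z\subseteq R,\qquad H=K/\fm K.$$
Then $\varphi(x;\beta)\in K$. We write $G(\sigma)$ for the smallest face of $\pos(A)$ containing $\sigma$.

\begin{lemma}\label{ideal}
For $I\subseteq\overline J$ we have $y^I\in\fa_z$ if and only if $b_z\in\N A+\Z G(I\cup J)$.
\end{lemma}

\begin{proof}
Some $p\in v+L$ has $\ns(p)\subseteq I$ exactly when $b_z\in\N A+\Z(I\cup J)$. A multiple of $\sum_{i\in I\cup J}a_i$ is a combination of all the columns in $G(I\cup J)$ with positive integer coefficients. Hence $\N A+\Z(I\cup J)=\N A+\Z G(I\cup J)$.
\end{proof}

In particular $K=R$ if $\beta$ is nonresonant. For any $\beta$, we also get $K=R$ after adding a large multiple of $A\one$ to $\beta$.

For homogeneous $A$ and $\beta\in\Z^d$, the ideal $K$ is the leading term module of \cite{BH}, where the injectivity in the next theorem is proved. For homogeneous $A$, the dependence of the normalized coefficients of a solution on the negative support alone is shown in \cite{OS}. We need irregular systems too, so we give a full proof.

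\begin{theorem}\label{model}
For all $A$ and $\beta$, the map $\mu\mapsto\mu(\varphi(x;\beta))$ is an isomorphism from $H^*$ onto the space of holomorphic solutions of $M_A(\beta)$ at the base point.
\end{theorem}

\begin{proof}
By the Artin--Rees lemma, $\mu$ extends to a functional on some $R/\fm^NR$, so $\mu(\varphi)$ is holomorphic. The toric operators annihilate $\varphi$ and the Euler operators send it to $\fm K$, so $\mu(\varphi)$ is a solution. Its term with exponent $p$ is
\begin{equation}\label{term}
x^p\,\mu\big(y^{\ns(p)}\epsilon_p(y)x^y\big).
\end{equation}
Expanding $x^y$ in powers of $\log x$, we see that this term vanishes only if $\mu$ annihilates the ideal generated by $y^{\ns(p)}$. This proves injectivity.

For surjectivity, let $\phi\ne0$ be a solution in a generalized eigenspace of $\pi_1(U_T)=\Z^n$, with eigenvalues $z=e^{2\pi iv}$. Then $\phi$ is $x^v$ times a polynomial in $\log x$ whose coefficients are Laurent series convergent on $U_T$. So we can write
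$$\phi=\sum_{p\in v+\Z^n}x^p\mu_p(\epsilon_px^y),$$
where the $\mu_p$ are functionals on $\C\{y\}/\langle y\rangle^N$ for a fixed $N$. The Euler equations say that $\mu_p=0$ unless $Ap=\beta$, and that $\mu_p$ annihilates $\langle Ay\rangle$. We may thus assume $Av=\beta$.

Let $p,p'\in v+L$ and let $r=\min(p,p')$, taken coordinatewise. Comparing the terms with exponent $r$ in $\partial^{p-r}\phi=\partial^{p'-r}\phi$ gives
$$\mu_p\big(y^{\ns(p')\setminus\ns(p)}f\big)=\mu_{p'}\big(y^{\ns(p)\setminus\ns(p')}f\big)\qquad(f\in\C\{y\}).$$
The syzygies of a set of monomials are generated by the pairwise ones. Hence there is a functional $\mu$ on $\fa_z/\langle Ay\rangle\fa_z$ with $\mu(y^{\ns(p)}f)=\mu_p(f)$, and the terms of $\phi$ are given by \eqref{term}. It remains to prove that $\mu$ annihilates $y^I\C\{y\}$ whenever $I\subseteq\overline J$, $y^I\in\fa_z$ and $\sigma=I\cup J\notin T$.

Suppose this fails for some $I$. Write a multiple $m\sum_{i\in\sigma}a_i$ as $Ac$, with $c\in\N^n$ supported on a simplex of $T$, and put $u=c-m\one_\sigma\in L$. Since $\sigma\notin T$, we have $(\one+\varepsilon\omega)\cdot u<0$ for all small $\varepsilon>0$. So either $|u|<0$, or $|u|=0$ and $\omega\cdot u<0$.

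Let $I'=\{i\in I:u_i\le0\}$. The face $G(I'\cup J)$ contains every $j$ with $u_j<0$, hence every $j$ with $u_j>0$, and so it equals $G(\sigma)$. By Lemma \ref{ideal}, $y^{I'}\in\fa_z$. The functional $\mu'(f)=\mu(y^{I'}f)$ is nonzero because $I'\subseteq I$. Choose $p\in v+L$ with $\ns(p)\subseteq I'$, and $r\in p-\N^n$ with $\ns(r)=I'$. Then $\ns(r+lu)=I'$ for all $l\in\N$, so $\partial^{p-r}\phi$ contains the terms $x^{r+lu}\mu'(\epsilon_{r+lu}x^y)$. Their parts of top degree in $\log x$ are $\epsilon_{r+lu}(0)x^{r+lu}$ times one fixed nonzero polynomial.

By Stirling's formula, $|\epsilon_{r+lu}(0)|\ge C^{-l}l^{-l|u|}$ for some $C>0$ and all $l\geq1$. Convergence thus forces $C^{-l}l^{-l|u|}|x^u|^l$ to be bounded in $l$, for every $x\in U_T$. This is false at $x=s^\omega$ for small $s$.
\end{proof}

\begin{cor}\label{coordinate}
If $T$ refines $T(\one_{\{n\}})$, the local monodromy around $x_n=0$ is conjugate to multiplication by $Z_n$ on $H$. If $T$ refines $T(-\one_{\{n\}})$, the same holds for a large positively oriented circle in $x_n$.
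\end{cor}

\begin{proof}
A circle in $x_n$ contained in $U_T$ multiplies $\varphi$ by $Z_n$. The monomial $\ini_\omega P$ has the least, respectively greatest, degree in $x_n$ among the terms of $P$. It therefore keeps dominating when the circle shrinks, respectively grows.
\end{proof}

\begin{prop}\label{family}
For each loop $g$ in $\C^n\setminus\Sing$ there is a unique automorphism of the vector bundle $\pi_*\cO_Y$, again denoted by $g$, such that for every $\beta$ the analytic continuation of $\varphi(x;\beta)$ along the loop is $g\varphi(x;\beta)$. It preserves $K$, and the monodromy of the solutions of $M_A(\beta)$ is the transpose of its action on $H$.
\end{prop}

\begin{proof}
The principal symbols of the toric and Euler operators do not involve $\beta$, and over $\C^n\setminus\Sing$ their common zeros lie in the zero section \cite[Section 3]{Ado}. So, locally, the derivatives of bounded order of any solution satisfy a first order linear system whose coefficients are holomorphic in $x$ and polynomial in $\beta$. Thus a family of solutions that is holomorphic in the parameter continues along every path as such a family.

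By Theorem \ref{model} and Nakayama's lemma, the values $\varphi(x;\beta)$, for $x$ near the base point, generate $K$ over $\cO_\beta$. Suppose first that $K=R$, and let $\phi_i(x,\beta')$ be the coordinates of $\varphi$ in a basis of $R$. They are linearly independent at $\beta'=\beta$, so they form a basis of solutions for all nonresonant $\beta'$ near $\beta$. Cramer's rule, applied to a Wronskian that does not vanish at $\beta$, shows that their monodromy matrix is holomorphic near $\beta$. This defines $g$ near $\beta$, and $g$ is unique because the values of $\varphi$ generate $R$.

By \eqref{contig}, the same $g$ works for all parameters in $\beta-\N A$. Uniqueness then shows that it works on $\beta+\Z^d$ and that the local automorphisms glue. Finally, for arbitrary $\beta$, the image of $\varphi$ in $R/(K+\fm^NR)$ vanishes identically, and so does its continuation. As $N$ is arbitrary, $g\varphi\in K$. Hence $gK=K$, and the last assertion follows.
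\end{proof}

\section{Computation of the conjugacy class}\label{S4}

Fix a nondefective $F\in\Gamma_A$, and let $w$ and $S$ be as in Section \ref{S2}. Let $T=T(w+\varepsilon w')$, with $w'$ generic and supported on $F$. By Lemma \ref{geom} i), this is a triangulation refining $S$. We take the base point $r^{w'}s^w\in U_T$, with $0<s\ll r\ll1$. By Lemma \ref{geom} iii), a loop in $\C^F\setminus\{E_F=0\}$ gives a loop in $\C^n\setminus\Sing$ when $s$ is small. Only these loops are used in this section.

For a face $F'$ of $F$, a superscript $F'$ marks the objects of Section \ref{S3} built from the matrix $A_{F'}$, the lattice $\Z F'$ and the triangulation induced by $T$. For a cell $\tau=F'\cup\kappa$ of $S$ put
$$Y_\tau=\{z\in Y:J(z)\subseteq\tau\}=Y^{F'}\times(\C^*)^\kappa.$$
A loop $g$ projects to a loop in $\C^{F'}\setminus\{E_{F'}=0\}$, which gives an operator $g^{F'}$. We let it act on functions on $Y_\tau$, with the coordinates in $\kappa$ as parameters. The next proof expands in the variables outside a face, a device also used in \cite{Mat}.

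\begin{lemma}\label{restrict}
For all $f\in R$ and all cells $\tau=F'\cup\kappa$ of $S$, we have $(gf)|_{Y_\tau}=g^{F'}(f|_{Y_\tau})$.
\end{lemma}

\begin{proof}
Both sides are $\cO_\beta$--linear, so we may assume $K=R$ and $f=\varphi(x;\beta)$. Let $z=(z_1,z_2)\in Y_\tau$ lie over a point $\beta'$ near $\beta$, where $z_1\in Y^{F'}$ and $z_2$ consists of the coordinates outside $F'$. Let $\alpha\in\C F'/\Z F'$ be the image of $z_1$. The value of $f$ at $z$ is
$$\sum_p\frac{x_{\overline{F'}}^{\,p}}{\Gamma(p+\one)}\ \varphi^{F'}\big(x_{F'};\beta'-A_{\overline{F'}}\,p\big)(z_1),$$
where $p$ runs over the vectors with $e^{2\pi ip}=z_2$ and $\beta'-A_{\overline{F'}}\,p\in\alpha$.

In a nonzero term we have $p_j\in\N$ for $j\in F\setminus F'$. Since $F'$ is a face of $F$, only finitely many nonzero terms have a given $p_{\overline F}$. Their sum is a Cauchy integral over the torus $|x_j|=s^{w_j}$, $j\notin F$. By Lemma \ref{geom} iii), continuation along $g$ may therefore be performed term by term.

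For general $\alpha$, the fibre of $Y^{F'}$ over $\alpha$ is reduced, and $g^{F'}$ is a matrix acting on functions on this fibre. By Proposition \ref{family}, this one matrix continues every term. The identity thus holds on a dense subset of the reduced space $Y_\tau$.
\end{proof}

Fix a meridian $\gamma$ of $\nabla_F$ in $\C^F\setminus\{E_F=0\}$, taken at a general point $x^0\in\nabla_F$. By Lemma \ref{geom} iv), it computes the local monodromy around $\nabla_F$. Its projections for $F'\ne F$ are contractible, so $\gamma^{F'}=1$ for these faces. Put
$$\zeta=(-1)^k\prod_{j\in F}Z_j.$$

We first treat the case $A=F$. We use the following facts about homogeneous $A$.
\begin{itemize}
\item[(D1)] $M_A(\beta)$ is regular holonomic \cite{Hot}. Hence a monodromy invariant space $W$ of solutions is the whole solution space of $D/\Ann(W)$.
\item[(D2)] The localization $M_A(\beta)[\partial^{-1}]$ at $\partial_1\cdots\partial_n$ is a simple $D[\partial^{-1}]$--module, since its Fourier transform is the direct image of a rank one connection on a closed subtorus of $(\C^*)^n$. It equals $M_A(\beta)$ once a large multiple of $A\one$ is added to $\beta$ \cite[Section 3]{SW2}.
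\item[(D3)] For nonresonant $\beta$, the module $M_A(\beta)$ is simple \cite{Sai}, and the conormal variety of $\nabla_F$ has multiplicity $\mult(F,A)$ in its characteristic cycle (\cite{GKZ1}, \cite[Theorem 4.21]{SW1}). Its solution complex is then an intersection complex. So $\gamma-1$ has rank $\mult(F,A)$, and the solutions fixed by $\gamma$ extend holomorphically across $\nabla_F$.
\end{itemize}

The first assertion of the next proposition is a Picard--Lefschetz formula in families. The second says that the vanishing cycles generate, even at resonant parameters. It will let us avoid computing any of them.

\begin{prop}\label{principal}
Assume $A=F$, so that $\zeta\in\cO_\beta$. Let $\fb\subseteq R$ be the ideal of the functions that vanish on $Y^{F'}$ for all faces $F'\neq F$. There are $c\in\Hom_{\cO_\beta}(R,\cO_\beta)$ and $\xi\in\fb$ such that
$$\gamma f=f+c(f)\xi\quad(f\in R),\qquad c(\xi)=\zeta-1.$$
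As $g$ runs over all loops, the forms $c\circ g$ generate $\Hom_{\cO_\beta}(R,\cO_\beta)$ and the elements $g\xi$ generate $\fb$, as $\cO_\beta$--modules.
\end{prop}

\begin{proof}
If $k=0$, then $R=\cO_\beta$, and we take $c=\mathrm{id}$ and $\xi=\zeta-1$. Let $k\ge1$. By Lemma \ref{restrict}, all loops preserve $\fb$, and $(\gamma-1)R\subseteq\fb$. The statement depends only on $\beta$ modulo $\Z^d$, so we add a large multiple of $A\one$ to $\beta$. Then $K=R$, and the last assertion of (D2) applies.

\emph{Step 1: the formula.} Choose coordinates with $a_j=(1,a_j^\bullet)$, write $\beta'=(\beta'_0,\beta'_\bullet)$, and let $\mathsf f(\theta)=\sum_jx_j\theta^{a_j^\bullet}$. Since $F$ is nondefective, at $x=x^0$ the function $\mathsf f$ has a nondegenerate critical point in $(\C^*)^k$ with critical value $0$ \cite[Chapter 1]{GKZ2}. The Morse lemma gives coordinates $u$ in which $\mathsf f=\delta(x)-\sum u_i^2$ for $x$ near $x^0$. Here $\partial_j\delta$ is the value of $\theta^{a_j^\bullet}$ at the critical point. So every $\partial_j\delta$ is nonzero, and $\delta$ is a local equation of $\nabla_F$.

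Let $B\subseteq\R^k$ be the unit ball, and put
$$\psi(x,\beta')=\int_{u\in\sqrt\delta B}\mathsf f^{\,\beta_0'}\,\theta^{-\beta'_\bullet}\,\frac{d\theta}{\theta}.$$
As $\operatorname{Re}\beta_0$ is large, differentiation and Stokes' formula produce no boundary terms, so $\psi$ solves $M_A(\beta')$. Rescaling $u$ shows that $\psi$ is $\delta^{\beta_0'+k/2}$ times a holomorphic unit.

By Cramer's rule, as in Proposition \ref{family}, $\psi=c(\varphi)$ for a form $c:R\to\cO_\beta$. This form is surjective because $\psi(\cdot,\beta)\ne0$, and $c\circ\gamma=\zeta c$. For general $\beta'$ we have $\zeta\ne1$, and $\gamma-1$ has rank one by (D3). Hence $\gamma-1$ vanishes on the direct summand $\ker c$. This gives $\xi$, and $c\circ\gamma=\zeta c$ gives $c(\xi)=\zeta-1$.

\emph{Step 2: the forms $c\circ g$.} Let $\mathcal N$ be the $D$--module of germs at $x^0$ of multivalued holomorphic functions on $\{\delta\ne0\}$, modulo $\cO_{x^0}$. Each $\partial_j$ is transversal to $\nabla_F$, so it acts injectively on $\mathcal N$. Let $\psi^\flat\in\mathcal N$ be the class of $\psi(\cdot,\beta)$ if $\beta_0+k/2\notin\Z$, and the class of $\psi(\cdot,\beta)\log\delta$ otherwise. It is nonzero. It is annihilated by $H_A(\beta)$; in the second case this holds because $\psi$ vanishes to high order on $\nabla_F$.

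The kernel of the resulting map $M_A(\beta)\to\mathcal N$ is stable under all $\partial_j^{-1}$, so it is zero by (D2). If $Q\in D$ annihilates $\psi(\cdot,\beta)$, then $\delta_F^NQ\psi^\flat=0$ for large $N$. So $\delta_F^NQ\in H_A(\beta)$, and $Q$ annihilates all solutions. By (D1), the continuations of $\psi(\cdot,\beta)$ span the solution space. By Nakayama's lemma, the forms $c\circ g$ generate.

\emph{Step 3: the elements $g\xi$.} We first show that $\varphi(x;\beta)$ is bounded near $x^0$ on sectors. The function $(\zeta-1)\varphi-\psi\xi$ is unchanged by continuation along $\gamma$. By (D3), its Laurent coefficients of negative order in $\delta$ vanish for nonresonant $\beta'$, and hence for all $\beta'$ near $\beta$. So the coordinates of $(\zeta-1)\varphi$ are bounded on sectors, uniformly in $\beta'$. By the maximum principle in $\beta_0'$, so are the coordinates of $\varphi$ and their derivatives in $\beta'$.

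Put $\beta^-=\beta-NA\one$ with $N$ large. By Lemma \ref{ideal}, $K=\fb$ for every parameter in $\beta^--\N A$. Let $W$ be the space of the solutions $\mu(\varphi(x;\beta^-))$ with $\mu\in(\fb/\fm\fb)^*$ vanishing on all $g\xi$. It is monodromy invariant. By Theorem \ref{model} and Nakayama's lemma, it suffices to prove $W=0$.

Extend such a $\mu$ to a functional $\tilde\mu$ on $R$ that annihilates $\fm^lR$ for some $l$. Since $\mu(\cO_\beta\xi)=0$, the function $\tilde\mu(\varphi(x;\beta))$ is single valued near $x^0$. It is bounded, hence holomorphic at $x^0$. By \eqref{contig}, all elements of $W$ are holomorphic at $x^0$.

Suppose $W\ne0$ and let $M'=D/\Ann(W)$. By \eqref{contig} and Theorem \ref{model}, no monomial in $\partial$ annihilates $W$. Thus $M'[\partial^{-1}]\ne0$, and (D2) shows that each element of the kernel of $M_A(\beta^-)\to M'$ is annihilated by a monomial in $\partial$. The nonzero map $M_A(\beta^-)\to\mathcal N$, $1\mapsto\partial^{N\one}\psi^\flat$, therefore factors through $M'$.

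On the other hand, $M'$ is torsion free over $\C[x]$, of rank $\dim W$ by (D1). So the evaluation map $\cO_{x^0}\otimes M'\to\Hom_\C(W,\cO_{x^0})$, which is generically bijective, is injective. Being a submodule of a trivial connection, $\cO_{x^0}\otimes M'$ is generated by elements annihilated by all $\partial_j$. It has no nonzero map to $\mathcal N$, a contradiction.
\end{proof}

We return to an arbitrary matrix $A$. Let $X=\bigcup_\kappa(\C^*)^\kappa$, over the cells $F\cup\kappa$ of $S$, and put
$$Y''=Y^F\times X\subseteq Y,\qquad Y'=(\C F/\Z F)\times X.$$
The restriction of $\pi$ to $Y''$ factors through $Y'$, and $\zeta$ descends to $Y'$. Let $R''$ and $R'$ be the sums of the local rings of $Y''$ and $Y'$ at the points over $\beta$. Then $R''$ is a quotient of $R$ and a free $R'$--module.

Let $\fB\subseteq R$ be the ideal of the functions that vanish on $Y_\tau$ for all cells $\tau\not\supseteq F$ of $S$. At a point $z$ it is generated by the monomials $y^I$ such that $(I\cup J(z))\cap F$ lies in no proper face of $F$. A simplex with this property lies only in cells that contain $F$. So restriction maps $\fB$ isomorphically onto $\fb R''$, where $\fb$ is the ideal of Proposition \ref{principal} for $A_F$. In particular, $\fB$ is an $R'$--module. We define two ideals of $R'$:
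\begin{align*}
\fc&=\big\langle\text{coordinates of }f|_{Y''}\text{ in an $R'$--basis of }R'':\ f\in K\big\rangle,\\
\fd&=\{f\in R':\ f\fB\subseteq\fm K\}.
\end{align*}

\begin{theorem}\label{main}
Let $A$ and $\beta$ be arbitrary and let $\nabla_F$ be any irreducible component of $\Sing$. The Jordan form of the local monodromy of the solutions of $M_A(\beta)$ around $\nabla_F$ is obtained as follows. Take the Jordan form of multiplication by $\zeta$ on
$$\fc/(\fc\cap\fd),$$
increase by one the size of each block with eigenvalue $1$, and add blocks of size one and eigenvalue $1$ until the total size is $\dim H$.
\end{theorem}

\begin{proof}
At each point of $Y'$ over $\beta$, take $c$ and $\xi$ from Proposition \ref{principal}, applied to $A_F$ and to the first component of that point. Define
$$C:R\to R',\quad C(f)=c(f|_{Y''}),\qquad\qquad V:R'\to\fB\subseteq R,\quad V(f)=f\xi.$$
By Lemma \ref{restrict}, $(\gamma-1)f$ lies in $\fB$ and restricts to $C(f)\xi$ on $Y''$. Therefore
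\begin{equation}\label{factor}
\gamma=1+VC\ \text{ on }R,\qquad\zeta=1+CV\ \text{ on }R'.
\end{equation}

We claim that $C(K)=\fc$. The left side is an ideal of $R'$ contained in $\fc$. For each loop $g$, Proposition \ref{family} and Lemma \ref{restrict} give $C(K)=C(gK)=(c\circ g^F)(K|_{Y''})$. The forms $c\circ g^F$ generate $\Hom_{R'}(R'',R')$ by Proposition \ref{principal}, which proves the claim.

Next, $V^{-1}(\fm K)=\fd$. The inclusion $\supseteq$ is clear. If $f\xi\in\fm K$, then $f\cdot g^F\xi=g(f\xi)\in\fm K$ for every $g$. Now $\fm K\cap\fB$ is an $R'$--submodule of $\fB$, and the elements $g^F\xi$ generate $\fB$ over $R'$. Hence $f\in\fd$.

It follows that $V$ induces an isomorphism $\fc/(\fc\cap\fd)\to(\gamma-1)H$, and $\gamma V=V\zeta$ by \eqref{factor}. Restricting $\gamma$ from $H$ to $(\gamma-1)H$ shortens each block with eigenvalue $1$ by one and leaves the other blocks unchanged.
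\end{proof}

\begin{remark}
At each point, the rings and ideals in Theorem \ref{main} come from graded ones defined over $\Q$, and $\zeta$ is a constant times $\exp(2\pi i\sum_{j\in F}y_j)$. The sizes of the blocks are thus given by ranks of rational matrices, built from $A$, $T$ and the conditions in Lemma \ref{ideal}. For a vertex $F=\{n\}$ we have $R''=R'$ and $\fB=\langle Z_n-1\rangle$, in agreement with Corollary \ref{coordinate}.
\end{remark}

\section{Characteristic polynomial and Jordan blocks}\label{S5}

We recall some results on sheaves on a rational fan $\Sigma$, whose open sets are the subfans \cite{BBFK,BL,Kar}. A sheaf $\cF$ of graded modules over the conewise polynomial functions is \emph{pure} if it is flabby and each $\cF(\tau)$ is free of finite rank over the polynomial functions on $\tau$.
\begin{itemize}
\item[(P1)] Every pure sheaf is a direct sum of shifted copies of certain pure sheaves $\cL_\tau$, $\tau\in\Sigma$. The rank $\mathsf g(\tau,\tau')$ of $\cL_\tau(\tau')$ is zero unless $\tau\subseteq\tau'$. In that case it is the value at $1$ of the toric $g$--polynomial of the interval $[\tau,\tau']$. In particular, $\mathsf g(\tau,\tau)=1$.
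\item[(P2)] Suppose that the star of $\tau$, modulo $\R\tau$, is a complete fan with a strictly convex conewise linear function. Then this function has the hard Lefschetz property on the quotient of $\cL_\tau(\Sigma)$ by the global linear functions. The graded pieces of this quotient have as dimensions the toric $h$--numbers $\mathsf h_i(\tau)$ of that complete fan.
\end{itemize}

Let $\Theta$ be a subdivision of $\Sigma$, and let $\sigma\in\Theta$ be such that all cones containing $\sigma$ are simplicial modulo $\R\sigma$. To a subfan of $\Sigma$ assign the ring of continuous piecewise polynomial functions on those cones of $\Theta$ that contain $\sigma$ and lie in the support of the subfan. This defines a sheaf $\cF_\sigma$ on $\Sigma$. Its sections are Stanley--Reisner rings tensored with a polynomial ring, so it is flabby, and it is pure by Reisner's criterion. The rank $n(\sigma,\tau)$ of $\cF_\sigma(\tau)$ is the number of cones of $\Theta$ between $\sigma$ and $\tau$ that span $\R\tau$.

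Suppose $\Theta$ subdivides $\pos(A)$, and let $b\in\Z^d$. Let $K(\sigma,b)$ be the module of piecewise polynomial functions on the star of $\sigma$ that vanish on every face $G\supseteq\sigma$ of $\pos(A)$ with $b\notin\N A+\Z G$. Let $r(\sigma,b)$ be its minimal number of generators over the polynomial functions on $\C^d$.

\begin{lemma}\label{mult}
There are unique integers $m(G,b)$, indexed by the faces $G$ of $\pos(A)$, such that for all $\Theta$ and $\sigma$ as above
\begin{equation}\label{recursion}
r(\sigma,b)=\sum_Gn(\sigma,G)\,m(G,b).
\end{equation}
The integer $m(G,b)$ depends on $b$ only modulo $\Z G$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the fan of faces of $\pos(A)$, and let $\Sigma_b$ be the subfan of faces with $b\notin\N A+\Z G$. For a pure sheaf $\cF$, consider the minimal number of generators of $\ker(\cF(\Sigma)\to\cF(\Sigma_b))$, and the ranks of the $\cF(G)$. These numbers are additive in direct sums and ignore shifts. Since the matrix $\mathsf g$ in (P1) is unitriangular, the first number is an integral combination of the others, with coefficients independent of $\cF$. Apply this to $\cF_\sigma$.

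If $\pos(A)$ is not pointed, first divide $\cF_\sigma$ by linear forms that restrict to coordinates on the lineality space. They form a regular sequence on each nonzero $\cF_\sigma(G)$. The quotient is a pure sheaf on a pointed cone, and by flabbiness none of the numbers changes.

Finally, choose for each $G$ a simplex $\sigma_G$ of $T$ that spans $\R G$. The equations \eqref{recursion} for these simplices form a unitriangular system. It determines $m(G,b)$ from the modules $K(\sigma_{G'},b)$ with $G'\supseteq G$, and these depend only on $b$ modulo $\Z G$.
\end{proof}

\begin{remark}\label{values}
The last paragraph computes the $m(G,b)$. We get $m(A,b)=1$. If $G\ne A$ and $b\in\N A+\Z G$, then $K(\sigma_G,b)$ is free, and descending induction gives $m(G,b)=0$. If $G$ is maximal with $b\notin\N A+\Z G$, then $K(\sigma_G,b)$ is obtained from a free module by replacing the generator $1$ by the linear forms vanishing on $G$. So $m(G,b)=\operatorname{codim}G-1$, as in the rank jumps of \cite{Ber}. In particular, $m(G,b)=0$ for facets.
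\end{remark}

For a face $G$ of $\pos(A)$ and $\alpha\in\C G$, use Notation \ref{not} to define
$$\lambda_F^{G,\alpha}(t)=(t-1)^{\vol_{\Z G}(G)-\sum_\tau\nu(\tau,\Z G)}\prod_\tau p(\tau,\Z G,\alpha).$$
Here $\tau$ runs over the cells of $T_F$ that contain $F$ and span $\R G$, and $\vol_{\Z G}(G)$ is the normalized volume of $\conv(G\cup\{0\})$ in $\Z G$. For $F=\{n\}$, $\lambda_F^{A,\beta}$ is the polynomial of \cite[Theorem 4.2]{Fer}.

\begin{theorem}\label{charpoly}
For all $A$ and $\beta$, the characteristic polynomial of the local monodromy around a component $\nabla_F$ of $\Sing$ is
$$\prod_G\ \prod_b\ \lambda_F^{G,\beta-b}(t)^{\,m(G,b)}.$$
Here $G$ runs over the faces of $\pos(A)$, and $b$ over the finite set $(\Z^d\cap(\beta+\C G))/\Z G$. This polynomial equals $\lambda_F^{A,\beta}$ if and only if $\beta$ is not rank--jumping.
\end{theorem}

\begin{proof}
The space $Y'$ is the union of the tori $\C(F\cup\kappa)/\Z(F\cup\kappa)$. Let $F\cup\kappa$ span a cell $\tau$ of $T_F$ that contains it. On the corresponding torus, $\zeta=(-1)^ke^{2\pi i\rho/h}$, and $\rho$ maps $\Omega/\Z(F\cup\kappa)$ onto $\Z/h\Z$. Counting as in \cite{Fer} and using Lemma \ref{geom} ii), we get
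\begin{equation}\label{roots}
p(\tau,\Omega,\alpha)=\prod_\kappa\ \prod_{z'\in(\alpha+\Omega)/\Z(F\cup\kappa)}\big(t-\zeta(z')\big),
\end{equation}
where $F\cup\kappa\subseteq\tau$ runs over the cells of $S$ that span $\R\tau$.

For $z'\in Y'$ over $\beta$, let $\sigma(z')=F\cup\kappa$ be the smallest cell whose torus contains $z'$. Put $b_{z'}=\beta-z'\in\Z^d/\Z\sigma(z')$. The local ring $R'_{z'}$ is the analytic localization of the ring of piecewise polynomial functions on the star of $\sigma(z')$ in $S$. Let $K'\subseteq R'$ be the ideal generated at each $z'$ by $K(\sigma(z'),b_{z'})$. Its generators are the monomials $y^I$, with $I$ disjoint from $\sigma(z')$, such that $b_{z'}\in\N A+\Z G(I\cup\sigma(z'))$.

If $z\in Y''$ maps to $z'$, then $\sigma(z')=F\cup J(z)$ and $b_z\equiv b_{z'}$. So Lemma \ref{ideal} gives $K|_{Y''}\subseteq K'R''$. For a generator $y^I$ of $\fB$ at $z$, the face $G(I\cup J(z))$ contains $F$. So the same lemma gives $K'\fB\subseteq K$. Thus $C$ and $V$ induce maps between $H$ and $H'=K'/\fm K'$, and \eqref{factor} yields
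$$\det(t-\gamma\mid H)=(t-1)^{\dim H-\dim H'}\prod_{z'}\big(t-\zeta(z')\big)^{r(\sigma(z'),b_{z'})}.$$

By \eqref{recursion}, the last product is the product of $(t-\zeta(z'))^{m(G,b_{z'})}$ over all faces $G$, all cells $F\cup\kappa$ spanning $\R G$, and all $z'\in\C G/\Z(F\cup\kappa)$ over $\beta$. Group these points by the class $b$ of $\beta-z'$ modulo $\Z G$. By \eqref{roots}, we obtain $\prod_{G,b}\prod_\tau p(\tau,\Z G,\beta-b)^{m(G,b)}$.

By Lemma \ref{ideal}, the summand of $H$ at $z$ has dimension $r(J(z),b_z)$. The same count, now on $Y$, gives $\dim H=\sum_{G,b}m(G,b)\vol_{\Z G}(G)$. This proves the formula.

For nonresonant $\beta$ only $G=A$ occurs. By continuity, the characteristic polynomial of $\gamma$ on the bundle $\pi_*\cO_Y$ is $\lambda_F^{A,\beta}$ at every point. The submodule $K\subseteq R$ has full rank by Lemma \ref{ideal}. If $\dim H=\vol(A)$, then $K$ is free, and $\gamma$ has the same characteristic polynomial on $K$ as on $R$. If $\dim H>\vol(A)$, the degrees differ.
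\end{proof}

\begin{example}
Let
$$A=\begin{pmatrix}1&1&1&1&1&1\\1&1&1&1&2&0\\0&1&3&4&0&0\end{pmatrix},\qquad\beta=(\beta_1,1,2),\quad2\beta_1\notin\Z.$$
Then $\vol(A)=8$. By Remark \ref{values}, the only proper face that contributes is $G=\{6\}$, with $b=(0,1,2)$ and $m(G,b)=1$. So the rank is $9$. For $F=\{6\}$, the only maximal cell of $T_F$ containing $F$ is $\{1,2,3,4,6\}$, with $\rho=(1,-1,0)$, $h=1$ and $\nu=4$. For $F=\{1,5,6\}$ it is $\{1,2,5,6\}$, with $\rho=(1,0,-1)$ and $h=\nu=1$. The characteristic polynomials around $x_6=0$ and around $x_1^2=4x_5x_6$ are, respectively,
$$(t-1)^4(t-e^{2\pi i\beta_1})^5\qquad\text{and}\qquad(t-1)^8(t+e^{2\pi i\beta_1}).$$
\end{example}

We now count Jordan blocks. The result is of the same kind as the formulas for Milnor monodromies in \cite{MT,Sta}. Let $\lambda\in\C^*$, and let $\tau\supseteq F$ be a cell of $T_F$ of any dimension. If $\beta-b\in\C\tau$ for some $b\in\Z^d$, let $N_\tau(\lambda)$ be the multiplicity of $\lambda$ as a root of $p(\tau,\Z^d\cap\R\tau,\beta-b)$. Otherwise put $N_\tau(\lambda)=0$. Define integers $\ell_\tau(\lambda)$ by
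$$N_\tau(\lambda)=\sum_{F\subseteq\tau'\subseteq\tau}\mathsf g(\tau',\tau)\,\ell_{\tau'}(\lambda).$$

\begin{theorem}\label{blocks}
Let $A$ be homogeneous and $\beta$ nonresonant. Consider the cells $\tau\supseteq F$ of $T_F$ that lie in no proper face of $\pos(A)$, and put $c_\tau=d-\dim\R\tau$ and $\mathsf h_{-1}(\tau)=0$. For each such $\tau$, each $\lambda$ and each $0\le i\le c_\tau/2$, the local monodromy around $\nabla_F$ receives
$$\ell_\tau(\lambda)\,\big(\mathsf h_i(\tau)-\mathsf h_{i-1}(\tau)\big)$$
Jordan blocks with eigenvalue $\lambda$. Their size is $c_\tau+1-2i$ if $\lambda\ne1$, and $c_\tau+2-2i$ if $\lambda=1$. All remaining blocks have size one and eigenvalue $1$.
\end{theorem}

\begin{proof}
Here $K=R$, so $\fc=R'$ and $\fd\supseteq\fm R'$. The $\cO_\beta$--module $R'$ is free, of rank $\mult(F,A)$ by Lemma \ref{geom} ii). This is also the rank of $\gamma-1$, by (D3). Hence $\fd=\fm R'$.

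Fix $z'$ over $\beta$ and let $\sigma=\sigma(z')$. The summand of $R'/\fm R'$ at $z'$ is the quotient of $\cF_\sigma(\Sigma)$ by the global linear functions, for $\Sigma=T_F$ and $\Theta=S$. On it, $\zeta=\zeta(z')\exp(2\pi i\,y_F)$, where $y_F$ is the conewise linear function on $T_F$ defined by the weight $\one_F$. Since $A$ is homogeneous, $y_F$ is strictly convex.

Decompose $\cF_\sigma$ by (P1). Only sheaves $\cL_\tau$ with $\tau\supseteq\sigma$ occur. Since $\beta\in\Z^d+\C\sigma$ is nonresonant, such a $\tau$ lies in no proper face of $\pos(A)$, so its star is complete modulo $\R\tau$. By (P2), each copy of $\cL_\tau$ contributes $\mathsf h_i(\tau)-\mathsf h_{i-1}(\tau)$ blocks of size $c_\tau+1-2i$ to $\zeta$.

By \eqref{roots}, the sum of the ranks $n(\sigma(z'),\tau)$ over the points with $\zeta(z')=\lambda$ is $N_\tau(\lambda)$. So $\cL_\tau$ occurs $\ell_\tau(\lambda)$ times in total at these points. Now apply Theorem \ref{main}.
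\end{proof}

\begin{example}\label{sharp}
Neither hypothesis of Theorem \ref{blocks} can be dropped. In both examples below, $e\in\{0,1\}$, $\beta=0$ and $F$ is the last column. The poset of cells of $T_F$ containing $F$ and all the numbers $N_\tau(\lambda)$ are independent of $e$, but the blocks of size greater than one are not.

a) Let $A$ have columns $(1,0),(-1,e),(0,-1),(0,1)$. Every parameter is nonresonant, and $T_F=\Gamma_A$ is a cycle of four unimodular simplices. We have
$$H=\C[y]/\langle y_1y_2,\ y_3y_4,\ y_1-y_2,\ ey_2-y_3+y_4\rangle,\qquad y_4^2=-ey_2y_4.$$
By Corollary \ref{coordinate}, the blocks around $x_4=0$ have sizes $2,2$ for $e=0$ and $3,1$ for $e=1$. This also shows that the splitting into invariant lines in \cite[Corollary 5.3]{Fer}, which holds for very generic $\beta$, does not extend to all nonresonant $\beta$.

b) Let $\mathbf e_i$, $i\in\Z/4\Z$, be the standard basis of $\Z^4$. Put $\mathbf q_i=3\mathbf e_{i+2}-\mathbf e_i$ for $i\neq1$, and $\mathbf q_1=3\mathbf e_3-\mathbf e_1+e\,\mathbf e_2$. Let $A$ be the homogeneous matrix with columns $(1,\mathbf e_i)$, $(1,\mathbf q_i)$ and $a_9=(1,0)$. A maximal cell of $T_F$ containing $a_9$ uses one of $\mathbf e_i,\mathbf q_i$ for each $i$, and never both $\mathbf q_i$ and $\mathbf q_{i+2}$. These nine cells are unimodular. With $Q_i$ the variable attached to $\mathbf q_i$,
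$$R'/\fm R'=\C[Q]/\langle Q_1Q_3,\ Q_2Q_4,\ Q_1^2,\ Q_3^2,\ Q_4^2,\ Q_2^2-eQ_1Q_2\rangle,\qquad y_9=eQ_1+\textstyle\sum_iQ_i.$$
We have $\fc=R'$. Also $\fd=\fm R'$, because $R/\fB$ comes from a triangulation of the first eight columns and is therefore free. Multiplication by $y_9$ from degree one to degree two is a $4\times4$ matrix of rank $3+e$. So $(\gamma-1)^2$ has rank $4+e$.
\end{example}

\section{Invariant subspaces attached to facets of $\Gamma_A$}\label{S6}

The following theorem proves \cite[Conjecture 5.1]{Fer}.

\begin{theorem}
Let $\beta$ be nonresonant, $\eta$ a facet of $\Gamma_A$, and $T$ a regular triangulation refining $\Gamma_A$. Let $S_\eta$ be the space of solutions on $U_T$ fixed by the circles in all the variables $x_j$ with $j\notin\eta$. Then $S_\eta$ has dimension $\vol_{\Z^d}(\eta)$ and is invariant under the global monodromy. Its elements continue holomorphically along every path in $\C^n\setminus\{E_\eta=0\}$. For very generic $\beta$, it is spanned by the $\Gamma$--series attached to the simplices of $T$ contained in $\eta$.
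\end{theorem}

\begin{proof}
By Theorem \ref{model}, $S_\eta$ is dual to $R_\eta/\fm R_\eta$, where $R_\eta=R/\langle Z_j-1:j\notin\eta\rangle$. This is the ring of $\{z\in Y:J(z)\subseteq\eta\}$, and it is free of rank $\vol_{\Z^d}(\eta)$. This gives the dimension and the last assertion.

For a maximal simplex $\sigma\subseteq\eta$, the series $\varphi_v$ are power series in $x_{\overline\eta}$, and their convergence conditions involve only $x_\eta$. So every $\phi\in S_\eta$ is entire in $x_{\overline\eta}$, for $x_\eta$ near its initial value.

Take a path in $\C^\eta\setminus\{E_\eta=0\}$ starting at that value. By Lemma \ref{geom} iii) with $F=\eta$, the function $\phi$ continues along the product of this path with the torus $|x_j|=s^{w_j}$, $j\notin\eta$. Its Laurent coefficients with a negative exponent vanish at the start, hence all along the path. So the continuation extends to the polydisc with these radii. The radii tend to infinity as $s\to0$, because $w_j<0$. Thus $\phi$ continues to all of $\C^n\setminus\{E_\eta=0\}$ and remains entire in $x_{\overline\eta}$. In particular, its continuation along any loop lies again in $S_\eta$.
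\end{proof}

\end{document}
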